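\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Minimal Singularities Are Lipschitz Normally Embedded\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Normally Embedded Singularities}

Let $(X,0) \subset (\C^N,0)$ be a reduced complex analytic germ of pure
dimension $d \geq 1$. The distance between two points of $X$ can be
measured in $\C^N$, or along paths in $X$. The germ is called
{\em Lipschitz normally embedded} (LNE) if there is a constant $K$ such
that any two points $x,y \in X$ near $0$ are joined by a path in $X$ of
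length at most $K|x-y|$. This notion is due to Birbrair and Mostowski
[BMo], and does not depend on the embedding. A curve is LNE exactly when it
consists of smooth branches with distinct tangents.

For normal surfaces, Neumann, Pedersen, and Pichon [NPP1] gave a criterion
in terms of test curves. They used it in [NPP2] to prove that a rational
surface singularity is LNE if and only if it is {\em minimal} in the sense
of Koll\'ar [Ko]. Misev and Pichon [MP] used it to decide which
superisolated surface singularities are LNE. These proofs depend on
resolution graphs and polar curves, and so are confined to dimension two.
In higher dimension, the main known examples are cones over projective
manifolds and the determinantal varieties of [KKKL] and [KPR]. The higher
dimensional case is among the open problems in the survey of Fantini and
Pichon [FP].

Minimal singularities are defined in every dimension, and the theorem of
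[NPP2] leaves open whether they are always LNE. Our main result (Theorem
\ref{minimal}) says that they are. The singularity need not be isolated,
normal, or irreducible, so the result goes beyond [NPP2] even for surfaces.
The proof does not use [NPP1] or [NPP2].

The same method applies to two other classes. We prove that Schubert
varieties in Grassmannians, and all multiplicity-free subvarieties of
cominuscule flag varieties, are LNE (Theorem \ref{mfree}). We also
determine how far the theorem of [MP] extends to higher dimension (Theorem
\ref{sis} and Proposition \ref{sis_crit}).

\subsection{Rescaled Limits of a Germ}

A sequence of subsets $X_n$ of a Euclidean space {\em converges} to a set
$Y$ if every point of $Y$ is the limit of a sequence $x_n \in X_n$, and
every accumulation point of such a sequence lies in $Y$. The limit is
closed, and may be empty. Every sequence of subsets has a convergent
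subsequence.

A {\em rescaled limit} of $(X,0)$ is a set of the form
$$Y = \lim_{n \to \infty} X_n, \qquad X_n = (X - p_n)/r_n,$$
where $p_n \in X$, $p_n \to 0$, and $r_n$ are positive numbers tending to
$0$. The choice $p_n = 0$ gives the tangent cone. Moving the center gives
other limits. For example, take the cusp $y^2 = x^3$, with
$p_n = (n^{-2}, n^{-3})$ and $r_n = n^{-3}$. The limit is a pair of
parallel lines, which shows two sheets of $X$ coming close without meeting.

We will see that disconnected limits are the only obstruction to being
LNE. For a minimal singularity, the limits are hard to list, so we cut $X$
by parallel affine subspaces of codimension $d-1$. In suitable coordinates,
these sections are trees of rational curves in a product of projective
lines, and short paths on them can be written down. It is then enough to
choose the direction of the subspaces to be generic for the given limit.

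\subsection{Statement of Results}

The definitions above also make sense for real subanalytic sets. Our
starting point is the following criterion, proved in Section 2.

\begin{lemma}\label{criterion}
A closed subanalytic germ is LNE if and only if all of its rescaled limits
are connected.
\end{lemma}

Let $m$ be the multiplicity of $(X,0)$. Suppose that $(X,0)$ is
Cohen-Macaulay. Then its embedding dimension is at most $m+d-1$, and the
germ is said to have {\em minimal multiplicity} if equality holds. It is
called {\em minimal} if, in addition, its tangent cone is reduced as a
scheme [Ko, Section 3.4].

\begin{thm}\label{minimal}
{\rm\bf (i)} Every minimal singularity, of any dimension, is LNE.

{\rm\bf (ii)} A reduced Cohen-Macaulay germ of minimal multiplicity is LNE
if and only if it is minimal.
\end{thm}

Rational surface singularities have minimal multiplicity [Ar], so the case
$d=2$ of part (ii) contains the theorem of [NPP2].

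Next, let $G$ be a connected semisimple group, and $P \subset G$ a
parabolic subgroup with abelian unipotent radical. We call $M = G/P$ a
{\em cominuscule} flag variety. Examples are Grassmannians, Lagrangian and
maximal orthogonal Grassmannians, quadrics, and products of these. A closed
irreducible subvariety of $M$ is {\em multiplicity-free} if its homology
class is a sum of distinct Schubert classes [Br].

\begin{thm}\label{mfree}
A multiplicity-free subvariety of a cominuscule flag variety $M$ is LNE at
each of its points. In particular, this holds for every Schubert variety in
$M$.
\end{thm}

The varieties of general, symmetric, and skew-symmetric complex matrices of
bounded rank are open subsets of such Schubert varieties. Thus we recover
the LNE property of their germs [KPR]. For $M = (\PP^1)^N$, the theorem
applies to the closure of any linear subspace of $\C^N$, and to any
irreducible hypersurface of degree at most one in each variable.

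Finally, let $d \geq 2$, and let $X \subset \C^{d+1}$ be given by
$f_m + f_{m+1} + \dots = 0$, where $f_k$ is homogeneous of degree $k$. Put
$Z = \{f_m = 0\} \subset \PP^d$. The germ $X$ is {\em superisolated} if
$f_{m+1}$ does not vanish at any singular point of the scheme $Z$. A
singular point of $Z$ is {\em ordinary} if the tangent cone there is the
cone over a smooth projective hypersurface. For $d=2$, it is proved in [MP]
that a superisolated germ $f_m+f_{m+1}=0$ is LNE if and only if $Z$ has
only ordinary singular points, or equivalently, $Z$ is LNE at every point.

\begin{thm}\label{sis}
{\rm\bf (i)} If $X$ is superisolated and all singular points of $Z$ are
ordinary, then $X$ is LNE.

{\rm\bf (ii)} There is a superisolated germ $X \subset \C^4$ which is not
LNE, although $Z$ is LNE at every point.
\end{thm}

The proofs of the three theorems are completed in Section 5.

\section{Geometric Preliminaries}

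This section contains the proof of Lemma \ref{criterion}, and two ways to
check that a limit is connected (Lemma \ref{top} and Proposition
\ref{slice}).

\subsection{Limits of Paths}

\begin{lemma}\label{paths}
Suppose that $X_n \to Y$, and that points $u_n, v_n \in X_n$ converge to
$u,v$. If $u_n$ and $v_n$ are joined by paths in $X_n$ of bounded length,
then $u$ and $v$ are joined by a path in $Y$.
\end{lemma}
\begin{proof}
Parametrize the paths by $[0,1]$ with constant speed, and apply the
Arzel\`a-Ascoli theorem.
\end{proof}

One direction of Lemma \ref{criterion} is the argument that Fernandes and
Sampaio [FS] use for tangent cones. The other, like the arc criterion of
Birbrair and Mendes [BMe], rests on a theorem of Kurdyka [Ku] and
Parusi\'nski [Pa]: {\em a bounded subanalytic set is a finite union of sets
$P_j$ such that, for some $K_0$, any two points $x,y \in P_j$ are joined by
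a path in $P_j$ of length at most $K_0|x-y|$.}

\begin{proof}[Proof of Lemma \ref{criterion}]
If $X$ is LNE, then Lemma \ref{paths} applies to any two points of a
rescaled limit. Hence the limit is connected.

Conversely, assume that all rescaled limits are connected. Replace $X$ by
its intersection with a small closed ball, and write $X = \bigcup P_j$ as
above. A {\em broken path} will be a path made of finitely many arcs in
$X$ and finitely many straight segments with endpoints in $X$. We call
these segments {\em jumps}.

\medskip\noindent
{\bf Claim:} There are $A, \rho > 0$ such that any $x,y \in X$ with
$|x|,|y| < \rho$ are joined by a broken path of length at most $A|x-y|$,
whose jumps have total length at most $|x-y|/2$.
\medskip

Suppose not. For each $n$, choose $x_n \neq y_n$ for which the claim fails
with $A = n$ and $\rho = 1/n$. Put $p_n = x_n$, $r_n = |x_n - y_n|$, and
$P_{j,n} = (P_j - p_n)/r_n$. After passing to a subsequence, we may assume
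that each sequence $P_{j,n}$ converges to a closed set $Y_j$, and that
$x_n \in P_a$, $y_n \in P_b$ for fixed $a,b$. The unit vectors
$(y_n - p_n)/r_n$ have an accumulation point, so $Y_b$ is nonempty, as is
$Y_a \ni 0$.

The finite union $\bigcup Y_j$ is a rescaled limit, hence connected. So
there are indices $a = j_0, j_1, \dots, j_l = b$ and points
$q_i \in Y_{j_{i-1}} \cap Y_{j_i}$. Approximate $q_i$ by a point of
$P_{j_{i-1},n}$ and by a point of $P_{j_i,n}$, and connect these two points
by a jump. Joining consecutive points inside the sets $P_{j_i,n}$, we get a
broken path in $X_n$ from $0$ to $(y_n - p_n)/r_n$. Its length is bounded,
and the total length of its jumps tends to zero. This contradicts the
choice of $x_n,y_n$, and proves the claim.

Now let $|x|,|y| < \rho/(1+4A)$, and put $\delta = |x-y|$. Let $\gamma_1$
be the broken path given by the claim. Obtain $\gamma_{k+1}$ from
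$\gamma_k$ by applying the claim to each jump. By induction, the jumps of
$\gamma_k$ have total length at most $2^{-k}\delta$, and $\gamma_k$ has
length at most $A\delta(1 + \frac12 + \dots + 2^{1-k}) < 2A\delta$. In
particular, $\gamma_k$ stays in the ball of radius $\rho$, so the
construction can be continued. A subsequence of the $\gamma_k$ converges to
a path from $x$ to $y$ of length at most $2A\delta$. This path lies in the
closed set $X$, since $\gamma_k$ stays within $2^{-k}\delta$ of $X$.
\end{proof}

\subsection{Limits of Complex Germs}

From now on, $X$ is complex analytic of pure dimension $d$. We may allow
$r_n \in \C^*$ in the definition of a rescaled limit. Indeed,
$r_n/|r_n|$ converges along a subsequence, so the new limits are rotations
of the old ones.

\begin{lemma}\label{algebraic}
Every rescaled limit $Y$ of $X$ is an algebraic set of pure dimension $d$.
\end{lemma}
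\begin{proof}
We use three standard theorems, found in [Ch, Sections 15--17]. By Lelong's
monotonicity formula, $r^{-2d} \vol (X \cap B(p,r))$ is a non-decreasing
function of $r$. It is therefore bounded by a constant $C$, for $p$ near
$0$ and $r$ small. So for every $R$, we have
$\vol (X_n \cap B(0,R)) \leq C R^{2d}$ when $n$ is large. By Bishop's
compactness theorem, a subsequence of the $X_n$ converges, as currents, to
a positive holomorphic $d$-chain with support $Y$. Hence $Y$ is analytic of
pure dimension $d$, and $\vol (Y \cap B(0,R)) \leq C R^{2d}$ for all $R$.
By the Stoll-Bishop theorem, this growth bound implies that $Y$ is
algebraic.
\end{proof}

For an ideal $I \subset \C[z_1, \dots, z_N]$, let $I^{top}$ be the ideal
spanned by the top degree forms of the elements of $I$.

\begin{lemma}\label{top}
If $I$ is a proper ideal and $I^{top}$ is radical, then the zero set of $I$
is connected. In particular, a non-constant polynomial whose top degree
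form is squarefree has a connected zero set.
\end{lemma}
\begin{proof}
Otherwise, $\C[z]/I$ has an idempotent different from $0$ and $1$.
Represent it by a polynomial $f$ of least possible degree $k$. Then
$k \geq 1$, and the top form $f_k$ is not in $I^{top}$, by minimality. But
$f_k^2$ is the top form of $f^2 - f \in I$. This is a contradiction.
\end{proof}

\subsection{Parallel Curve Sections}

Call a linear map $s : \C^N \to \C^{d-1}$ {\em good} for $X$ if there is a
constant $K$ such that any two points $x,y \in X$ near $0$ with
$s(x) = s(y)$ are joined by a path in $X$ of length at most $K|x-y|$. The
constant and the neighborhood may depend on $s$.

\begin{prop}\label{slice}
If the good maps are Zariski dense in ${\rm Hom}(\C^N, \C^{d-1})$, then all
rescaled limits of $X$ are connected.
\end{prop}
\begin{proof}
Let $Y = \lim X_n$ be a rescaled limit. By Lemma \ref{algebraic}, it is
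enough to join any two irreducible components $Y_1, Y_2$ by a path in $Y$.
Let $Y_i^\circ$ be the set of smooth points of $Y$ lying on $Y_i$. For $s$
in a nonempty Zariski open set, both restrictions $s|_{Y_i^\circ}$ have
rank $d-1$ somewhere. Choose such an $s$ which is good. The locus in
$Y_i^\circ$ where the rank is $d-1$ has a constructible image with nonempty
interior. So this image contains a Zariski open dense subset of
$\C^{d-1}$. Hence there are points $y_i \in Y_i^\circ$ at which $s|_Y$ is a
submersion, such that $s(y_1) = s(y_2)$.

We claim that $y_i$ is the limit of points $y_{i,n} \in X_n$ with
$s(y_{i,n}) = s(y_i)$. Choose a linear form $\ell$ such that
$\pi = (s,\ell)$ restricts to a local isomorphism $Y \to \C^d$ at $y_i$.
Take linear coordinates $\C^N = \C^d \times \C^{N-d}$ in which $\pi$ is the
first projection. There is a product of open balls $D \times D'$, centered
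at $y_i$, such that $Y \cap (\bar D \times \bar D')$ is the graph of a map
$\bar D \to D'$. For large $n$, the set $X_n$ meets $D \times D'$ and
misses $\bar D \times \partial D'$. The map
$\pi : X_n \cap (D \times D') \to D$ is then proper, and therefore finite.
Its source has pure dimension $d$, so it is surjective. Take $y_{i,n}$ to
be any point over the center of $D$. The only possible accumulation point
of this sequence is $y_i$, which proves the claim.

The points $p_n + r_n y_{1,n}$ and $p_n + r_n y_{2,n}$ of $X$ tend to $0$
and have the same image under $s$. Since $s$ is good, $y_{1,n}$ and
$y_{2,n}$ are joined in $X_n$ by a path of length at most
$K|y_{1,n} - y_{2,n}|$. Now apply Lemma \ref{paths}.
\end{proof}

\section{Some Rational Curves}

The aim of this section is Proposition \ref{good}, which supplies good maps
for a minimal singularity. We begin with a length estimate whose constant
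depends only on the number of coordinates.

\begin{lemma}\label{tree}
Let $\Gamma$ be a connected compact complex curve, and
$w = (w_1, \dots, w_m) : \Gamma \to (\PP^1)^m$ a holomorphic map. Suppose
that each $w_i$ has degree one on one irreducible component of $\Gamma$,
and is constant on all the others. Then any two points $x,y$ of
$w(\Gamma) \cap \C^m$ are joined in this set by a path of length at most
$m^3|x-y|$.
\end{lemma}
\begin{proof}
Choose distinct irreducible components $\Gamma_1, \dots, \Gamma_k$ and
points $q_0, \dots, q_k$, such that $q_{j-1}, q_j \in \Gamma_j$,
$w(q_0) = x$, and $w(q_k) = y$. Each $w_i$ is non-constant on at most one
of the $\Gamma_j$. Hence every value $w_i(q_j)$ equals $x_i$ or $y_i$, and
in particular is finite.

Fix $j$ with $w(q_{j-1}) \neq w(q_j)$. Some $w_i$ has degree one on
$\Gamma_j$, so the normalization of $\Gamma_j$ is $\PP^1$. Choose a
coordinate $t$ on it such that $0$ and $\infty$ lie over $q_{j-1}$ and
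$q_j$. Each $w_i$ which is non-constant on $\Gamma_j$ is a M\"obius
transformation with the finite values $x_i$ at $0$ and $y_i$ at $\infty$.
Thus
$$w_i = x_i + (y_i - x_i) \, \frac{t}{t - a_i}, \qquad a_i \in \C^*.$$
There are at most $m$ points $a_i$. So there is a ray from $0$ to $\infty$
which makes an angle $\varphi_i \in [\pi/m, \pi]$ with each $a_i$. On this
ray,
$$|t - a_i| \geq (|t| + |a_i|) \sin (\varphi_i/2) \geq (|t| + |a_i|)/m.$$
The image of the ray under $w_i$ therefore has length at most
$$|y_i - x_i| \int_0^\infty \frac{m^2 |a_i| \, d\rho}{(\rho + |a_i|)^2}
= m^2 |y_i - x_i|.$$
Concatenate the images under $w$ of these rays. Each coordinate varies on
at most one piece, so the total length is at most
$m^2 \sum_i |y_i - x_i| \leq m^3|x-y|$.
\end{proof}

For the rest of this section, $X$ is a minimal singularity of dimension $d$
and multiplicity $m$, embedded in $\C^N$ with $N = m+d-1$. We will use
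Sally's theorem [Sa]: {\em the associated graded ring of a Cohen-Macaulay
local ring of minimal multiplicity is Cohen-Macaulay.} The next lemma is
known (cf.\ [Ko, Section 3.4]).

\begin{lemma}\label{axes}
For $s$ in a nonempty Zariski open subset of ${\rm Hom}(\C^N, \C^{d-1})$,
the map $s : X \to \C^{d-1}$ is flat at $0$. Its fiber over $0$ is reduced,
and consists of $m$ smooth branches with linearly independent tangents.
\end{lemma}
\begin{proof}
Let $R = \cO_{X,0}$. The projectivized tangent cone is reduced, of pure
dimension $d-1$ and degree $m$. By Bertini's theorem, for general $s$ it
meets $\PP(\ker s)$ transversally in $m$ points. As $\gr R$ is
Cohen-Macaulay, the components of $s$ form a regular sequence in $\gr R$.
It follows [VV] that they form a regular sequence in $R$, which gives
flatness, and that $\gr (R/(s)) = (\gr R)/(s)$.

The last ring is Cohen-Macaulay and generically reduced, hence reduced. So
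it is the coordinate ring of a union of $m$ lines. Its degree one part has
dimension $N-(d-1) = m$, so the lines are linearly independent. Thus
$R/(s)$ defines a reduced curve of multiplicity $m$ with $m$ independent
tangent lines. Such a curve has $m$ smooth branches.
\end{proof}

We now complete the fibers of $s$ to compact curves of arithmetic genus
zero. Studying deformations of a curve singularity by adding points at
infinity is a classical idea; see Pinkham [Pi].

\begin{prop}\label{good}
Every map $s$ as in Lemma \ref{axes} is good for $X$.
\end{prop}
\begin{proof}
{\bf Step 1.} Let $\gamma_1, \dots, \gamma_m$ parametrize the branches of
the fiber $X_0$. The map $z \mapsto \sum \gamma_i(z_i)$ is a local
biholomorphism from $\C^m$ to $\ker s$. Hence there are holomorphic
coordinates $(z,s)$ on $(\C^N,0)$ in which $X_0$ is the union of the $z$-axes.
Write $\|z\| = \max |z_i|$. After rescaling $z$, we may assume that $X$ is
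a closed analytic subset of $\{\|z\| < 3\} \times S$, where $S$ is a small
ball around $0 \in \C^{d-1}$. We may also assume that $s$ is flat on $X$,
and that $X_0$ is the reduced union of the axes throughout this region. We
will shrink $S$ without further mention.

Away from the origin, the fiber $X_0$ is smooth. By flatness, $X$ is smooth
there as well, and $(z_i,s)$ are local coordinates on $X$ along the
punctured $i$-th axis. By compactness and the implicit function theorem,
$X \cap \{1 \leq \|z\| \leq 2\}$ is a disjoint union of $m$ graphs. The
$i$-th graph lies over $\{1 \leq |z_i| \leq 2\} \times S$, and satisfies
$|z_j| < 1/2$ for $j \neq i$.

Take $m$ copies of $\{t \in \PP^1 : |t| > 1\} \times S$. Glue the $i$-th
copy to $X \cap \{\|z\| < 2\}$ along the interior of the $i$-th graph, by
setting $t = z_i$. This gives a complex space $\cX$ with a proper flat map
$s : \cX \to S$, whose fibers are curves. The locus $t = \infty$ in the
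$i$-th copy is a section $\Sigma_i$. It is a Cartier divisor in the locus
where $s$ is smooth.

\medskip
{\bf Step 2.} The fiber $\cX_0$ is a union of projective lines
$L_1, \dots, L_m$, meeting like the coordinate axes. There is an exact
sequence
$$0 \to \cO_{\cX_0} \to \bigoplus_j \cO_{L_j} \to \C^{m-1} \to 0,$$
whose last term is supported at the origin. This sequence and its twist by
$\Sigma_i$ give
$$H^0(\cX_0, \cO) = \C, \qquad H^1(\cX_0, \cO(\Sigma_i)) = 0.$$
We apply Grauert's semicontinuity and base change theorems [BS, Chapter
III]. The first equality implies that $h^0(\cX_a, \cO) \leq 1$ for all
$a \in S$, so the fibers $\cX_a$ are connected. The second implies that
every section of $\cO(\Sigma_i)$ on $\cX_0$ extends to $\cX$.

The function equal to $z_i$ on $L_i$, and to zero on the other lines, is
such a section. Extend it to a section $w_i$ on $\cX$. Then $w_i$ is
holomorphic outside $\Sigma_i$, and has a simple pole at every point of
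$\Sigma_i$, since it has one at $\Sigma_i \cap \cX_0$. So $w_i$ is a
holomorphic map $\cX \to \PP^1$. On each fiber $\cX_a$, it has a single
simple pole, located at a smooth point. It therefore has degree one on one
component of $\cX_a$, and is constant on the others. Thus Lemma \ref{tree}
applies to the map $w = (w_1, \dots, w_m)$ on every fiber.

\medskip
{\bf Step 3.} Near the origin of $X$, we have $w_i \equiv z_i$ modulo the
ideal $(s)$. So $w_i$ is the restriction of a function
$z_i + \sum_k s_k h_{ik}$ on $(\C^N,0)$. These functions, together with
$s$, form a new coordinate system near $0$.

The map $\Phi = (w,s) : \cX \to (\PP^1)^m \times S$ is proper, and the
origin is the only preimage of $(0,0)$. Hence the preimage of a small ball
$W$ around $(0,0)$ lies in the domain of the new coordinates. In these
coordinates, we then have
$$X \cap W = \Phi(\cX) \cap W.$$
Let $x,y \in X$ be close to $0$, with $s(x) = s(y) = a$. By Lemma
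\ref{tree}, they are joined in $\Phi(\cX_a)$ by a path of length at most
$m^3 |\Phi(x) - \Phi(y)|$. This path is short, so it stays in $W$, and
therefore lies in $X$. Since the change of coordinates is bi-Lipschitz near
$0$, the map $s$ is good.
\end{proof}

\section{Identifying the Limits}

For the germs in Theorems \ref{mfree} and \ref{sis}, the rescaled limits
can be described directly.

\subsection{Multiplicity-Free Varieties}

Let $M = G/P$ be cominuscule, and $B \subset P$ a Borel subgroup. The
unipotent radical of the opposite parabolic is a vector group, and its
orbit through the base point is an open cell $U \cong \C^N$. A
one-parameter subgroup of the center of the Levi factor acts on $U$ with a
single nonzero weight. Hence all translations and homotheties of $U$ are
induced by elements of $G$.

Let $V \subset M$ be multiplicity-free, and let $V_0$ be the reduced union
of the Schubert varieties which occur in its class. Brion proves in [Br,
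Theorem 1 and Section 4] that {\em $V$ has a flat degeneration in $M$ to
$V_0$.} Let $H$ be the closure of the $G$-orbit of $V$ in the Hilbert
scheme of $M$. It is an irreducible projective $G$-variety. The use of
Borel-fixed points below is standard in the study of such schemes; compare
[CS].

\begin{lemma}\label{hilb}
Every subscheme $W \in H$ is reduced, and $W \cap U$ is connected or empty.
\end{lemma}
\begin{proof}
The non-reduced members of a proper flat family form a closed subset of the
base. In $H$, this subset is $B$-stable. If it is nonempty, Borel's theorem
gives a non-reduced $B$-fixed subscheme $W_0 \in H$. The cycle of $W_0$ is
a combination of Schubert varieties, and has the same class as $V$. Hence
$W_0$ contains $V_0$. By Brion's theorem, $V_0$ and $W_0$ have the same
Hilbert polynomial. So $W_0 = V_0$, which is a contradiction.

Now let $I$ be the ideal of $W \cap U$. For $t \in \C^*$, let $tW \in H$ be
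the image of $W$ under the homothety with ratio $t$. The flat limit of $tW$
as $t \to 0$ belongs to $H$, and its intersection with $U$ is defined by
$I^{top}$. So $I^{top}$ is radical, and Lemma \ref{top} applies.
\end{proof}

\subsection{Superisolated Singularities}

Let $g : (\C^d,0) \to (\C,0)$ be a holomorphic germ of finite order $e$. A
{\em limit polynomial} of $g$ is a nonzero locally uniform limit
\begin{equation}\label{limpoly}
Q(v) = \lim_{n \to \infty} c_n^{-1}
\big( g(w_n + \rho_n v) - g(w_n) \big),
\end{equation}
where $w_n \to 0$, $\rho_n \to 0$, and $\rho_n, c_n \in \C^*$. Any such
sequence $(w_n,\rho_n)$ has a subsequence which defines a limit polynomial,
unique up to a scalar. Indeed, let $c_n$ be the largest of the Taylor
coefficients in $v$ of orders $1, \dots, e$. Then $|c_n|$ is at least a
constant times $|\rho_n|^e$, while the remainder is $O(|\rho_n|^{e+1})$.

By Hurwitz's theorem, if holomorphic functions converge locally uniformly
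to a nonzero function, then their zero sets converge to its zero set. In
particular, the rescaled limits of $\{g=0\}$ are the zero sets of the limit
polynomials obtained with $g(w_n) = 0$. For superisolated singularities,
the other levels of $g$ matter as well.

\begin{prop}\label{sis_crit}
A superisolated germ $X$ is LNE if and only if, at each singular point of
$Z$, all limit polynomials of the affine equation $g$ of $Z$ have connected
zero sets.
\end{prop}
\begin{proof}
Let $f$ be the equation of $X$, and consider a rescaled limit $Y$ defined
by $(p_n,r_n)$. If $p_n/r_n$ has a subsequence converging to some $a$, then
$Y = \{u : f_m(a+u) = 0\}$. This is a translate of a cone, so it is
connected.

Otherwise, $|p_n/r_n| \to \infty$. After passing to a subsequence, the
lines $\C p_n$ converge to a point of $Z$, which we take to be
$[1:0:\dots:0]$. Write points near this direction as $t \cdot (1,w)$, with
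$w \in \C^d$. Then
$$t^{-m} f = g(w) + t \, h(t,w), \qquad g(w) = f_m(1,w), \qquad
h(0,0) = f_{m+1}(1,0).$$
Put $p_n = t_n \cdot (1,w_n)$ and $\rho_n = r_n/t_n$. Then $t_n$, $w_n$,
and $\rho_n$ all tend to $0$. The point $p_n + r_n \cdot (u,v)$, where
$(u,v) \in \C \times \C^d$, has coordinates
$$t = t_n (1 + \rho_n u), \qquad w = w_n + \rho_n v', \qquad
v' = \frac{v - u w_n}{1 + \rho_n u} = v + o(1).$$
Since $f(p_n) = 0$, at this point we have
\begin{equation}\label{error}
t^{-m} f = g(w_n + \rho_n v') - g(w_n) + O(|t_n \rho_n|),
\end{equation}
locally uniformly in $(u,v)$.

We claim that $|t_n| = o(|\nabla g(w_n)|)$. This is clear if
$\nabla g(0) \neq 0$. If $\nabla g(0) = 0$, then $h(0,0) \neq 0$, so
$t_n = O(|g(w_n)|)$. The claim then follows from the \L ojasiewicz
inequality $|g|^\theta \leq C |\nabla g|$, where $\theta < 1$.

Pass to a subsequence for which the limit (\ref{limpoly}) exists. Its
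linear terms are bounded, so $|\rho_n \nabla g(w_n)| = O(|c_n|)$. The error
in (\ref{error}) is therefore $o(|c_n|)$, and Hurwitz's theorem gives
$$Y = \C \times \{Q = 0\}.$$
At a smooth point of $Z$, the polynomial $Q$ is linear, and $Y$ is
connected.

Conversely, let $Q$ be a limit polynomial at a singular point of $Z$. By
perturbing $w_n$ slightly, we may assume that $g(w_n) \neq 0$. The implicit
function theorem gives nonzero $t_n \to 0$ with
$g(w_n) + t_n h(t_n,w_n) = 0$. Taking $p_n = t_n \cdot (1,w_n)$ and
$r_n = t_n \rho_n$, we obtain $\C \times \{Q=0\}$ as a rescaled limit of
$X$. The proposition now follows from Lemma \ref{criterion}.
\end{proof}

\section{Connectedness of the Limits}

\begin{proof}[Proof of Theorem \ref{minimal}]
Let $X$ be minimal. By Lemma \ref{axes} and Proposition \ref{good}, the
good maps contain a nonempty Zariski open set. By Proposition \ref{slice},
all rescaled limits of $X$ are connected. Lemma \ref{criterion} now gives
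part (i).

For part (ii), it remains to show that an LNE germ which is Cohen-Macaulay
of minimal multiplicity has a reduced tangent cone. Fernandes and Sampaio
[FS] proved that every irreducible component of the tangent cone of an LNE
germ has multiplicity one. So the tangent cone is generically reduced. It
is Cohen-Macaulay by Sally's theorem, and is therefore reduced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mfree}]
Using $G$, we may assume that the given point of $V$ is the origin of $U$.
Put $X = V \cap U$, and let $Y = \lim X_n$ be a rescaled limit. Then
$X_n = g_n V \cap U$ for some $g_n \in G$. Since $H$ is compact, we may
assume that the subschemes $g_n V$ converge in $H$ to some $W$. The
universal family over $H$ is proper and flat, so its projection to $H$ is
both closed and open in the classical topology. Hence $Y = W \cap U$ as
sets. This set is connected by Lemma \ref{hilb}, and Lemma \ref{criterion}
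applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sis}]
For part (i), let $g$ be the equation of $Z$ at an ordinary singular point,
with initial form $g_e$. Then $\nabla g_e$ vanishes only at the origin.
Since $d \geq 2$, the form $g_e$ is squarefree. Let $Q$ be a limit
polynomial of $g$.

If $w_n/\rho_n$ has a subsequence converging to some $a$, then $Q$ is
proportional to $g_e(a+v) - g_e(a)$. Its zero set is connected by Lemma
\ref{top}. Otherwise, $|\rho_n| = o(|w_n|)$. Then $|\nabla g(w_n)|$ is
comparable to $|w_n|^{e-1}$, while the terms of order at least two in
$g(w_n + \rho_n v)$ add up to $O(|\rho_n|^2 |w_n|^{e-2})$. So $Q$ is
linear. Part (i) follows from Proposition \ref{sis_crit}.

For part (ii), take the germ $f_6 + t^7 = 0$ in $\C^4$, where
$$f_6 = t^3 (x^3 + y^3) + t^2 x^2 z^2 + z^6 + \alpha x^6 + \beta y^6,$$
and $\alpha, \beta$ are general. The only base point of this linear system
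is $x=y=z=0$. By Bertini's theorem, this is the only singular point of $Z$.
As $t^7$ does not vanish there, $X$ is superisolated. The affine equation
of $Z$ is
$$g = F(x,y,z^2) + \alpha x^6 + \beta y^6, \qquad
F(x,y,\zeta) = x^3 + y^3 + x^2 \zeta + \zeta^3.$$

\medskip\noindent
{\bf Claim 1:} The germ $\{g=0\}$ is LNE.

\medskip\noindent
{\bf Claim 2:} The function $g$ has a limit polynomial whose zero set is
disconnected.
\medskip

The two claims, together with Proposition \ref{sis_crit}, give part (ii).

To prove Claim 1, let $w_n = (x_n,y_n,z_n) \to 0$ satisfy $g(w_n) = 0$, and
let $\rho_n \to 0$ be positive. Put $R_n = \max (|x_n|, |y_n|, |z_n|^2)$.
Note that
$$(z_n + \rho_n v_3)^2 = z_n^2 + o(\rho_n).$$
After passing to a subsequence, there are two cases.

In the first case, $(x_n,y_n,z_n^2)/\rho_n$ converges to some $(a,b,c)$.
Then
$$\rho_n^{-3} g(w_n + \rho_n v) \to F(a+v_1, b+v_2, c).$$
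The top form $v_1^3 + v_2^3$ is squarefree, so the zero set is connected.

In the second case, $\rho_n = o(R_n)$, and $(x_n,y_n,z_n^2)/R_n$ converges
to a nonzero point $(a,b,c)$ with $F(a,b,c) = 0$. Then
$$\rho_n^{-1} R_n^{-2} g(w_n + \rho_n v) \to
F_x(a,b,c) \, v_1 + F_y(a,b,c) \, v_2.$$
This linear form is nonzero. Indeed, $F_x = F_y = 0$ forces $b=0$, and
either $a = 0$ or $a = -2c/3$. The value of $F$ is then $c^3$ or
$31c^3/27$, which vanishes only if $(a,b,c) = 0$. So the limit is a plane.
Claim 1 follows from Lemma \ref{criterion}.

To prove Claim 2, let $\tau = 1/n$, and take $w_n = (\tau^5, 0, \tau^2)$
and $\rho_n = \tau^5$. The monomial $x^2z^2$ changes by
$\tau^{14}((1+v_1)^2 - 1) + O(\tau^{17})$ between $w_n$ and
$w_n + \rho_n v$. Every other monomial of $g$ changes by $O(\tau^{15})$.
Hence $Q = v_1(v_1+2)$ is a limit polynomial, and its zero set is a pair of
parallel planes.
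\end{proof}

\end{document}
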